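# The maximum size of a regular intersecting family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R(n,k)$ be the largest size of an intersecting family of $k$-subsets of $[n]$ in which all points have the same degree. For $(1+\varepsilon)\sqrt n\le k=o(n)$ we prove
$$R(n,k)=\binom nk\Big(\frac kn\Big)^{(1+o(1))\left(k-\sqrt{k^2-n}\right)} .$$
This improves the exponent in the best previous upper bound by a factor of order $\log(n/k)$, improves the best previous construction, and determines the leading constant. It also answers the existence question of Ihringer and Kupavskii. We obtain a similarly sharp result for approximately regular families and for families with small maximum degree.

## 1. Introduction

Logarithms are natural, and throughout
$$p=k/n,\qquad L=\log(n/k).$$
A family $\mathcal F\subset\binom{[n]}k$ is *intersecting* if any two of its members meet. It is *$\alpha$-irregular* if its maximum degree $\Delta(\mathcal F)$ is at most $\alpha$ times its minimum degree, and *regular* if this holds with $\alpha=1$. For nonempty $\mathcal F$ put
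$$\rho(\mathcal F)=\frac{\Delta(\mathcal F)}{|\mathcal F|},\qquad D(\mathcal F)=\log\frac{\binom nk}{|\mathcal F|}.$$
If $\mathcal F$ is intersecting, then $\rho(\mathcal F)\ge\max(p,1/k)$, so $\rho(\mathcal F)^2n\ge1$. In particular, $R(n,k)=0$ for $k<\sqrt n$.

### Previous results

The main theorem of Ihringer and Kupavskii [IK] states that, for fixed $r$ and $\alpha$, an $\alpha$-irregular intersecting family has size at most $C\binom{n-r}{k-r}$ when $n>Ck$, where $C=C(r,\alpha)$. Kupavskii and Zakharov [KZ] proved the much stronger bound
$$R(n,k)\le 2^{-\lfloor n/(4k)\rfloor}\binom nk\qquad\text{for } n>2^{13}k\log_2(2k).$$
Keller, Lifshitz and Marcus [KLM] proved the bound $c_1e^{-c_2/p}$ on the $p$-biased measure of "smeared" intersecting families. Their result covers regular families for all $n^{-1/2}\le p\le1/2$. To my knowledge, these are the best previous upper bounds.

In the other direction, [IK] uses projective planes to construct regular intersecting families of density $p^{(1+o(1))n/k}$ for special pairs $(n,k)$. The resulting gap is noted in [KZ]. Ellis, Kalai and Narayanan [EKN] showed that $R(n,k)>0$ for $k\ge1.1527\sqrt n$. Ihringer and Kupavskii [IK, Section 4] asked whether $k\ge(1+o(1))\sqrt n$ suffices.

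Families with bounded $\rho(\mathcal F)$ were studied by Frankl and Füredi [FF] for $n$ large in terms of $k$. Frankl and Wang [FW] proved that if $k>d\ge2$, $n\ge4d(d-1)k$, and $\mathcal F$ is intersecting with $\rho(\mathcal F)\le1/d$, then $|\mathcal F|<2^dd^{2d+1}\binom{n-d-1}{k-d-1}$.

### New results

Asymptotic statements hold along every sequence of parameters satisfying their hypotheses. We may therefore pass to subsequences in the proofs.

**Theorem 1.** Fix $\varepsilon>0$. If $n/k\to\infty$ and $k\ge(1+\varepsilon)\sqrt n$, then
$$R(n,k)=\binom nk\,p^{(1+o(1))\left(k-\sqrt{k^2-n}\right)}.$$
In particular, if also $k/\sqrt n\to\infty$, then $R(n,k)=\binom nk\,p^{(1/2+o(1))n/k}$.

The ratio $n/k$ may tend to infinity arbitrarily slowly. The upper bound is the case $\rho=p$ of the following non-asymptotic inequality.

**Theorem 2.** There is an absolute constant $C$ with the following property. Let $n\ge2k$, let $\mathcal F\subset\binom{[n]}k$ be nonempty and intersecting, and put $\rho=\rho(\mathcal F)$. Then
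$$|\mathcal F|\le (CpL^3)^{\sigma}\binom nk,\qquad\text{where }\ \sigma=\rho n-\sqrt{\rho^2n^2-n}\ \ge\ \frac1{2\rho}.$$

We also determine the exponent for $\alpha$-irregular families, with $\alpha$ allowed to grow.

**Theorem 3.** Let $\alpha\ge1$ and $\rho=\alpha k/n$, and suppose that $\rho\to0$ and $\rho k\to\infty$. The maximum size of an $\alpha$-irregular intersecting family in $\binom{[n]}k$ is
$$\binom nk\exp\left(-(1+o(1))\,\frac{L+\sqrt{L^2-\log^2(1/\rho)}}{2\rho}\right).$$
The same formula holds for the maximum size of an intersecting family with $\rho(\mathcal F)\le\rho$.

In the limiting case $\log(1/\rho)=o(L)$, the upper bound in Theorem 3 also follows from [FW].

**Corollary 4.** Fix $\varepsilon>0$. For all large $n$ and all $k$ with $(1+\varepsilon)\sqrt n\le k\le n/2$,
$$R(n,k)=\binom nk\exp\Big(-\Theta_\varepsilon\Big(\frac nk\log\frac nk\Big)\Big).$$
In particular $R(n,k)>0$, which answers the question of [IK].

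### Method

The upper bounds use the decomposition of [KZ] into spread pieces with small cores. In [KZ] the cores are shown to be pairwise intersecting, which requires very strong spreadness. We use only polylogarithmic spreadness and prove a weaker statement: for most pairs of members, the core of one meets the other member. This is what gains the logarithm and produces the constant $1/2$. A spread lemma for dense families (Lemma 5) removes all dependence on $\log k$.

In the construction, two sets meet either in two crossing lines, or in a line and a blocking set. The pattern "contain one block and pierce the others" goes back to Erdős–Lovász and Frankl–Ota–Tokushige (see [FOT]). The padding in Section 5 refines the sum construction of [IK].

## 2. Quoted results

A random set $X$ is *$r$-spread* if $\Pr(T\subset X)\le r^{-|T|}$ for every set $T$. A family is $r$-spread if its uniformly random member is. A *$\delta$-random* set contains each point independently with probability $\delta$.

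Besides textbook facts, we use the following four results.

**Spread lemma** ([ALWZ], [FKNP]; see also Tao's version, stated in [KZ, Section 2]). There is an absolute $C_0$ such that the following holds. If $t\ge2$ and $X$ is a $(C_0\log t)$-spread random set with $|X|\le t$, then a $1/3$-random set contains a member of the support of $X$ with probability at least $3/4$.

**Katona's theorem** [Ka]. Let $1\le t\le k$. If any two members of $\mathcal B\subset\binom{[m]}k$ share at least $t$ points, then at least $|\mathcal B|$ sets of size $k-t$ are contained in members of $\mathcal B$. In particular, $|\mathcal B|\le\binom m{k-t}$.

**Pippenger's theorem** [AS, Theorem 4.7.1]. For every $a\ge2$ and $\eta>0$ there are $\gamma>0$ and $d_0$ such that the following holds for $m\ge d\ge d_0$. If an $a$-uniform hypergraph on $m$ vertices has all degrees $(1\pm\gamma)d$ and all codegrees less than $\gamma d$, then its vertices can be covered by at most $(1+\eta)m/a$ edges.

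**Wilson's theorem** [W]. Fix positive integers $f,m$. Let $v\equiv1\pmod f$ be a sufficiently large prime, and let $\Gamma$ be the subgroup of index $f$ in $\mathbb F_v^*$. For any choice of cosets $\Gamma_{ij}$ of $\Gamma$, $1\le i<j\le m$, there are $z_1,\dots,z_m\in\mathbb F_v$ with $z_j-z_i\in\Gamma_{ij}$ for all $i<j$.

## 3. Upper bounds

### 3.1 A spread lemma for dense families

**Lemma 5.** There is an absolute $C_1$ such that the following holds. Let $n\ge C_1k$ and $D\ge0$. Suppose that $\mathcal G\subset\binom{[n]}k$ has size at least $e^{-D}\binom nk$ and is $r$-spread, with $r\ge C_1\log(D+2)$. Then a $1/2$-random subset of $[n]$ contains a member of $\mathcal G$ with probability greater than $1/2$.

*Proof.* The case $k=0$ is trivial, so let $k\ge1$. Put $t=\lceil D\rceil+5$. Let $A$ be uniform in $\mathcal G$, and let $W$ be an independent $1/4$-random set. Call $(A,W)$ *good* if some $A'\in\mathcal G$ satisfies $A'\subset A\cup W$ and $|A'\setminus W|<t$. We first show that $(A,W)$ is good with probability at least $0.99$.

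For a $4k$-set $Z$, let $\mathcal B_Z$ consist of the members of $\mathcal G$ inside $Z$ that share at least $t$ points with every member of $\mathcal G$ inside $Z$. If $t>k$, this family is empty. Otherwise Katona's theorem gives
$$|\mathcal B_Z|\le\binom{4k}{k-t}\le3^{-t}\binom{4k}k.$$

If $C_1$ is large, Chernoff's bound gives $|W\setminus A|\ge3k$ with probability at least $1-1/200$. Condition on this event. Choose a uniform $3k$-subset $Y$ of $W\setminus A$, and put $Z=A\cup Y$. Then $(A,Z)$ is uniform among pairs with $A\in\mathcal G$, $A\subset Z$ and $|Z|=4k$.

Every $A'\subset Z$ satisfies $A'\setminus W\subset A\cap A'$. So if $(A,W)$ is not good, then $A\in\mathcal B_Z$. This has conditional probability at most
$$\frac{\binom n{4k}\,3^{-t}\binom{4k}k}{|\mathcal G|\binom{n-k}{3k}}=3^{-t}\frac{\binom nk}{|\mathcal G|}\le\frac1{243}.$$
Since $1/200+1/243<0.01$, the claim follows.

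By Markov's inequality, with probability at least $0.98$ the set $W$ forms a good pair with at least half of the members of $\mathcal G$. Fix such a $W$. Take $A$ uniform among these members, choose a witness $A'$, and put $X=A'\setminus W$. Then $|X|<t$. Also $X\subset A$, so $X$ is $(r/2)$-spread, and $r/2\ge C_0\log t$ if $C_1\ge6C_0$.

By the spread lemma, an independent $1/3$-random set $W'$ contains some such $X$ with probability at least $3/4$. In that case $W\cup W'$ contains a member of $\mathcal G$. The set $W\cup W'$ is $1/2$-random, and $0.98\cdot 3/4>1/2$. ∎

### 3.2 Cores

We repeatedly use the fact that a set $S$ lies in at most $p^{|S|}\binom nk$ sets of size $k$.

**Lemma 6.** There is an absolute $p_0>0$ such that the following holds. Let $p\le p_0$, put $r=6C_1L^3$, and let $\mathcal F\subset\binom{[n]}k$ be intersecting with $D:=D(\mathcal F)\le L/p$. There are a partition $\mathcal F=\mathcal P_1\cup\dots\cup\mathcal P_M$ and sets $S_i$, each contained in all members of $\mathcal P_i$, with the following properties.

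Let $A$ be uniform in $\mathcal F$, let $I$ be the index of its part, and put
$$S=S_I,\qquad s=\mathbb E|S|,\qquad x_z=\Pr(z\in A),\qquad y_z=\Pr(z\in S).$$
Then
$$sL\le\mathbb E\log\frac{\binom nk}{|\mathcal P_I|}\le D+1+s\log r \tag{1}$$
and
$$\sum_{z\in[n]}(2x_zy_z-y_z^2)\ge1-L^{-2}. \tag{2}$$

*Proof.* Put $\delta=1/(3L^2)$ and $\mathcal F_1=\mathcal F$. While $|\mathcal F_i|\ge\delta|\mathcal F|$, choose an inclusion-maximal set $S_i$ that lies in at least $r^{-|S_i|}|\mathcal F_i|$ members of $\mathcal F_i$. One exists because the empty set qualifies. Let $\mathcal P_i$ consist of the members of $\mathcal F_i$ containing $S_i$, and put $\mathcal F_{i+1}=\mathcal F_i\setminus\mathcal P_i$.

At the first index $M$ with $|\mathcal F_M|<\delta|\mathcal F|$, put $\mathcal P_M=\mathcal F_M$ (possibly empty) and $S_M=\emptyset$. For every $i$,
$$r^{-|S_i|}|\mathcal F_i|\le|\mathcal P_i|\le p^{|S_i|}\binom nk. \tag{3}$$

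List the $N=|\mathcal F|$ members of $\mathcal F$ in the order $\mathcal P_M,\dots,\mathcal P_1$. If the $j$th member lies in $\mathcal P_i$, then $|\mathcal F_i|\ge j$. Hence
$$\mathbb E\log\frac N{|\mathcal F_I|}\le\frac1N\log\frac{N^N}{N!}\le1.$$
Together with (3), this proves (1).

Now let $i<M$. By maximality of $S_i$, the family $\{B\setminus S_i:B\in\mathcal P_i\}$ is $r$-spread. For small $p_0$ we have $r^2p\le1$, so (3) gives $|\mathcal F_i|/\binom nk\le(rp)^{|S_i|}\le r^{-|S_i|}$. Using (3) again,
$$\frac{|\mathcal P_i|}{\binom nk}\ge\left(\frac{|\mathcal F_i|}{\binom nk}\right)^2\ge\delta^2e^{-2D}. \tag{4}$$

Let $(A',I',S')$ be an independent copy of $(A,I,S)$. Let $E$ be the event that $A\cap S'=A'\cap S=\emptyset$. We claim that
$$\Pr(E\mid I=i,\ I'=j)\le\delta\qquad\text{for all } i,j<M.$$
Suppose this fails for some $i,j$, and consider
$$\mathcal G=\{B\setminus S_i:B\in\mathcal P_i,\ B\cap S_j=\emptyset\},\qquad \mathcal G'=\{B\setminus S_j:B\in\mathcal P_j,\ B\cap S_i=\emptyset\}.$$
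Then $|\mathcal G|>\delta|\mathcal P_i|$ and $|\mathcal G'|>\delta|\mathcal P_j|$, so both families are $\delta r$-spread. Each is uniform, with sets of size at most $k$. By (4), each has density at least $e^{-D'}$ in its layer of $2^{[n]}$, where $D'=2D+3\log(1/\delta)$.

For small $p_0$ we have $D'+2\le p^{-2}$, and so $\delta r=2C_1L\ge C_1\log(D'+2)$. Apply Lemma 5 to $\mathcal G$ with a $1/2$-random set, and to $\mathcal G'$ with its complement. This gives disjoint $G\in\mathcal G$ and $G'\in\mathcal G'$. But then $G\cup S_i$ and $G'\cup S_j$ are disjoint members of $\mathcal F$, a contradiction. The claim follows.

Since $\Pr(I=M)<\delta$, we get $\Pr(E)\le3\delta=L^{-2}$. Thus $(A\cap S')\cup(A'\cap S)$ has expected size at least $1-L^{-2}$. A point $z$ lies in this set with probability $2x_zy_z-y_z^2$, which proves (2). ∎

### 3.3 Proof of Theorem 2

Let $\sigma'=\rho n+\sqrt{\rho^2n^2-n}$. Then $\sigma\sigma'=n$ and $\sigma+\sigma'=2\rho n$. Hence
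$$\frac12\le\frac1{2\rho}\le\sigma\le\frac1\rho\le\frac1p.$$
For large $C$, the theorem is trivial if $p_0<p\le1/2$ or if $D=D(\mathcal F)>L/p$. Otherwise apply Lemma 6.

Since $x_z\le\rho$ and $\sum y_z^2\ge s^2/n$, inequality (2) gives
$$L^{-2}\ge1-2\rho s+\frac{s^2}n=\Big(1-\frac s\sigma\Big)\Big(1-\frac s{\sigma'}\Big).$$
If $s\le\sigma$, the right side is at least $(1-s/\sigma)^2$. So in all cases $s\ge(1-1/L)\sigma$. By (1),
$$D+1\ge s(L-\log r)\ge\sigma(L-\log r-1).$$
As $1\le2\sigma$, this gives $e^{-D}\le(e^3rp)^\sigma=(6e^3C_1\,pL^3)^\sigma$. ∎

For a regular family, $\rho=p$ and $\sigma=k-\sqrt{k^2-n}$. This proves the upper bound in Theorem 1.

### 3.4 The upper bound in Theorem 3

Pass to a subsequence on which $\log(1/\rho)/L\to\theta\in[0,1]$, and put $\kappa=(1+\sqrt{1-\theta^2})/2$. The identity
$$1-\theta t-\kappa(1-t^2)=\kappa\Big(t-\frac\theta{2\kappa}\Big)^2$$
shows that
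$$1-\theta t\ge\kappa(1-t^2)\ \text{ for all } t,\qquad \inf_{0<t<1}\frac{1-\theta t}{1-t^2}=\kappa. \tag{5}$$
(For $\theta=1$ the quotient is $1/(1+t)$.)

An $\alpha$-irregular family has $\rho(\mathcal F)\le\alpha p=\rho$. So it suffices to show that every intersecting $\mathcal F$ with $\rho(\mathcal F)\le\rho$ satisfies $D=D(\mathcal F)\ge(\kappa-o(1))L/\rho$. For $\theta=1$ this follows from Theorem 2, so let $\theta<1$.

We may assume $D\le L/\rho$ and apply Lemma 6. By (1), $s=O(1/\rho)$. Put
$$w_z=x_z-y_z,\qquad J=\{z:x_z\ge\rho/L\},\qquad\tau=\frac\rho{pL}.$$
The points outside $J$ contribute at most $2\rho s/L=o(1)$ to (2). Therefore
$$\sum_{z\in J}(x_z^2-w_z^2)\ge1-o(1). \tag{6}$$

We have $\log\tau=(1-\theta+o(1))L$, so eventually $\tau>1$. Expanding $\tau^{|X|}=\sum_{T\subset X}(\tau-1)^{|T|}$ gives
$$\sum_{B\in\mathcal P_i}\tau^{|(B\setminus S_i)\cap J|}\le\sum_{T\subset J\setminus S_i}(\tau-1)^{|T|}p^{|S_i|+|T|}\binom nk\le p^{|S_i|}e^{\tau p|J|}\binom nk.$$
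Apply Jensen's inequality within each nonempty part, take logarithms, and average over $I$:
$$\mathbb E\log\frac{\binom nk}{|\mathcal P_I|}\ge sL+(\log\tau)\sum_{z\in J}w_z-\tau p|J|.$$
By the definition of $J$, we have $\tau p|J|\le\sum_{z\in J}(y_z+w_z)$. So (1) yields
$$D+1\ge\sum_{z\in J}\big(y_z(L-\log r-1)+w_z(\log\tau-1)\big)\ge(1-o(1))L\sum_{z\in J}(x_z-\theta w_z).$$
By (5) with $t=w_z/x_z$, and since $x_z\le\rho$,
$$x_z-\theta w_z\ge\frac\kappa\rho(x_z^2-w_z^2).$$
Now (6) gives $D\ge(\kappa-o(1))L/\rho$. ∎

## 4. The construction for $k$ of order $\sqrt n$

The lower bounds in Theorems 1 and 3 come from the following proposition.

**Proposition 7.** Fix $c>1$, and let $n\to\infty$ with $k\sim c\sqrt n$. There are regular families $\mathcal H_0\subset\binom{[n]}k$ and $\mathcal H_1\subset\binom{[n]}{k+1}$ of a common size $N$, such that $\mathcal H_0\cup\mathcal H_1$ is intersecting and
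$$\log N\ge\big(\sqrt{c^2-1}-o(1)\big)\sqrt n\log\sqrt n .$$

We need three lemmas. The first supplies many small blocking sets.

**Lemma 8.** Fix integers $a\ge2$ and $b\ge1$, and let $q$ be a large prime. Let $\mathcal Q$ be the family of subsets of $\mathbb F_q^2$ of size at most $(1+1/b)q$ that meet every line with slope in $\{1,\dots,a\}$. Then $|\mathcal Q|\ge\frac12(q/\log^2q)^q$.

*Proof.* Let $U$ be a $\delta$-random subset of $\mathbb F_q^2$, where $\delta=(\log^2q)/q$. Form an $a$-uniform hypergraph whose vertices are the $aq$ lines in question. Each point of $U$ gives an edge, consisting of the $a$ lines through it.

All codegrees are at most $1$. By Chernoff's bound, with probability $1-o(1)$ all degrees are $(1+o(1))\log^2q$. By Pippenger's theorem, $U$ then contains a member of $\mathcal Q$. Every member of $\mathcal Q$ has at least $q$ points, so the union bound gives $|\mathcal Q|\delta^q\ge1/2$. ∎

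The second is Wilson's cyclotomic graph decomposition. We include the short deduction.

**Lemma 9.** Let $H$ be a graph on $[m]$ with $f\ge1$ edges. There are a prime $v=2fu+1$ and a collection $\Phi$ of $uv$ injections $[m]\to\mathbb F_v$ such that:

1. for all $i\in[m]$ and $x\in\mathbb F_v$, exactly $u$ maps $\phi\in\Phi$ have $\phi(i)=x$;
2. for all distinct $x,y\in\mathbb F_v$, some $\phi\in\Phi$ maps an edge of $H$ onto $\{x,y\}$.

*Proof.* Take a large prime $v=2fu+1$. The subgroup $\Gamma$ of index $f$ in $\mathbb F_v^*$ has order $2u$, so it contains $-1$. By Wilson's theorem, there are distinct $z_1,\dots,z_m$ whose differences along the $f$ edges of $H$ represent all cosets of $\Gamma$.

Let $\Phi$ consist of the maps $i\mapsto\lambda z_i+t$, where $t\in\mathbb F_v$ and $\lambda$ runs over $u$ representatives of $\Gamma/\{\pm1\}$. Property 1 is clear. For property 2, write $y-x=\pm\lambda(z_j-z_i)$ for an edge $ij$ and a representative $\lambda$, and translate. ∎

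The third turns an upper bound on degrees into exact regularity.

**Lemma 10.** Let $j,N$ be positive integers with $n\mid N$. Let $A_1,\dots,A_N\subset[n]$ have size at most $j-2j^2/n$, and suppose each point lies in at most $d=Nj/n$ of them. Then there are $j$-sets $B_i\supset A_i$ such that each point lies in $B_i$ for exactly $d$ indices $i$.

*Proof.* Put $a_i=j-|A_i|$ and $b_z=d-|\{i:z\in A_i\}|$. Then $T:=\sum a_i=\sum b_z\ge2dj$. Consider the network with the following arcs:

- from the source to each $i\in[N]$, with capacity $a_i$;
- from $i$ to each point $z\notin A_i$, with capacity $1$;
- from each point $z$ to the sink, with capacity $b_z$.

An integral flow of value $T$ gives the required sets. For $I\subset[N]$ and $J\subset[n]$, let $e(I,J)$ count the pairs $(i,z)\in I\times J$ with $z\notin A_i$. By the max-flow min-cut theorem, it suffices to show that
$$e(I,J)\ge\sum_{i\in I}a_i+\sum_{z\in J}b_z-T.$$
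If $|J|\ge j$, then $e(I,J)\ge\sum_{i\in I}a_i$, which suffices. If $|I|\ge d$, then $e(I,J)\ge\sum_{z\in J}b_z$, which also suffices. Otherwise the right side is at most $2dj-T\le0$. ∎

### Proof of Proposition 7

Write $\Lambda=\sqrt n\log\sqrt n$ and $\beta=\sqrt{c^2-1}$. Fix $0<\eta<\beta/6$. It suffices to obtain $\log N\ge(\beta-6\eta)\Lambda$ for all large $n$.

**Step 1: constants.** Let $H$ be the graph on $[a+b]$ whose edges are all pairs that meet $[a]$. It has $f=\binom a2+ab$ edges. Take $u,v,\Phi$ from Lemma 9 and put $g=\sqrt{v/u}$. Then
$$g^2=2f+1/u=(a+b)^2-b^2-a+1/u.$$
Let $1<c'<c$. If $a,b\to\infty$ with $b/(a+b)\to\sqrt{1-1/c'^2}$, then $(a+b)/g\to c'$ and $b/g\to\sqrt{c'^2-1}$, whatever the values of $u\ge1$. Taking $c'$ close to $c$, we can therefore fix $a,b,u,v,\Phi$, independently of $n$, so that
$$c-\eta<\frac{a+b}g<\frac{a+b+2}g<c,\qquad\frac bg>\beta-\eta. \tag{7}$$

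Let $q$ be the largest prime with $uvq^2\le n$. The prime number theorem gives
$$uq\sim\sqrt n/g,\qquad vq\sim g\sqrt n. \tag{8}$$
Place $uv$ disjoint copies of the plane $\mathbb F_q^2$ inside $[n]$, indexed by $\Phi$. Any remaining points are unused until Step 3.

**Step 2: a random set with intersecting support.** Define families of subsets of $\mathbb F_q^2$ as follows.

- $\mathcal X_1$ consists of the unions of a line of slope $1$ and a vertical line.
- For $2\le i\le a$, $\mathcal X_i$ consists of the lines of slope $i$.
- For $a<i\le a+b$, $\mathcal X_i$ is the family $\mathcal Q$ of Lemma 8.

Each family is invariant under translations. If $ij$ is an edge of $H$, or if $i=j=1$, then every member of $\mathcal X_i$ meets every member of $\mathcal X_j$. All members have size at least $q$, and
$$\sum_{i=1}^{a+b}\max_{X\in\mathcal X_i}|X|\le(a+b+2)q.$$

Generate a random set $A$ as follows. Choose a uniform *type* $x\in\mathbb F_v$. For each pair $(\phi,i)$ with $\phi(i)=x$, put an independent uniform member of $\mathcal X_i$ in the plane indexed by $\phi$. Let $A$ be the union of these sets. They lie in different planes, since each $\phi$ is injective.

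Any two outcomes intersect. For different types this follows from property 2 of Lemma 9. Two outcomes of the same type $x$ meet in any plane $\phi$ with $\phi(1)=x$.

By property 1 and translation invariance, for every point $z$ and every set $B$,
$$u(a+b)q\le|A|\le u(a+b+2)q,\qquad\Pr(z\in A)\le\frac{a+b+2}{vq},\qquad\Pr(A=B)\le|\mathcal Q|^{-ub}.$$
By (7), (8) and Lemma 8, there is a constant $\gamma\in(0,1)$ such that, for large $n$,
$$k+1-2\eta\sqrt n\le|A|\le(1-\gamma)k,\qquad\Pr(z\in A)\le(1-\gamma)p,\qquad\Pr(A=B)\le e^{-(\beta-\eta)\Lambda}. \tag{9}$$

**Step 3: exact regularity.** Call two sets *close* if their union has at most $k+1$ points. A set close to a given outcome $A$ consists of a subset of $A$ and at most $2\eta\sqrt n$ other points. By (9), two independent outcomes are close with probability at most
$$2^k(n+1)^{2\eta\sqrt n}e^{-(\beta-\eta)\Lambda}=e^{-(\beta-5\eta-o(1))\Lambda}.$$

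Let $N$ be the least multiple of $n$ that is at least $e^{(\beta-6\eta)\Lambda}$. Sample $\lfloor(1+\gamma/2)N\rfloor$ independent outcomes. Each point has expected degree at most $(1-\gamma/2)pN$. By Chernoff's bound, with probability $1-o(1)$ all degrees are at most $pN$. The expected number of close pairs is $o(N)$.

Hence some sample has all degrees at most $pN$ and only $o(N)$ close pairs. Delete one set from each close pair, and keep exactly $N$ of the remaining sets, say $A_1,\dots,A_N$.

For $j\in\{k,k+1\}$ we have $2j^2/n=O(1)$ and $|A_i|\le(1-\gamma)k$, so Lemma 10 applies. For each $j$, the resulting $j$-sets are distinct, because no two of the $A_i$ are close. They form regular families $\mathcal H_0$ and $\mathcal H_1$ of size $N$. Every member of either family contains some $A_i$, so their union is intersecting. ∎

## 5. Lower bounds in the full range

For families on disjoint ground sets, write $\mathcal H+\mathcal G=\{B\cup G:B\in\mathcal H,\ G\in\mathcal G\}$.

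If $p\le1/2$, $m\le n/4$ and $0\le j\le\min(m,k/2)$, then
$$\frac{\binom{n-m}{k-j}}{\binom nk}=\prod_{i=0}^{j-1}\frac{k-i}{n-i}\prod_{i=0}^{m-j-1}\Big(1-\frac{k-j}{n-j-i}\Big)\ge\Big(\frac p2\Big)^j\Big(1-\frac{4p}3\Big)^m\ge\Big(\frac p2\Big)^je^{-3pm}. \tag{10}$$

The next lemma mixes two consecutive uniformities. This removes all divisibility conditions on $n$ and $k$.

**Lemma 11.** Let $n\ge100$, $6\le k\le n/2$, $m\le n/4$ and $h=\lfloor pm\rfloor$. Suppose that $\mathcal H_0\subset\binom{[m]}h$ and $\mathcal H_1\subset\binom{[m]}{h+1}$ are regular, both have size $N\ge1$, and have intersecting union. Then
$$R(n,k)\ge\frac N2\Big(\frac p2\Big)^{h+1}e^{-3pm}\binom nk.$$

*Proof.* Let $Z=[n]\setminus[m]$ and $n'=n-m$.

We first recall a switching argument of Brace and Daykin, also used in [IK, Section 4.2]. It shows that $\binom Z\ell$ has a regular subfamily of every size that is divisible by $n'$ and at most $\binom{n'}\ell$. Among families of that size, take one minimizing the sum of the squared degrees. Suppose $\deg x\ge\deg y+2$. Then more members contain $x$ but not $y$ than contain $y$ but not $x$. So we can replace $x$ by $y$ in some member and obtain a new set, which decreases the sum. Hence all degrees differ by at most $1$. Their average is an integer, so they are equal.

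Let $B=\min\{\binom{n'}{k-h},\binom{n'}{k-h-1}\}$. Since $h+1\le k/2$, we have $B\ge\binom{n'}3\ge n^2$. Put $t=\lfloor B/(nn')\rfloor$, so that $B/2\le nn't\le B$.

Write $km=hn+w$ with $0\le w<n$. Choose regular families
$$\mathcal G_0\subset\binom Z{k-h},\quad|\mathcal G_0|=(n-w)n't,\qquad\mathcal G_1\subset\binom Z{k-h-1},\quad|\mathcal G_1|=wn't.$$
The family $\mathcal F=(\mathcal H_0+\mathcal G_0)\cup(\mathcal H_1+\mathcal G_1)$ is $k$-uniform and intersecting, and has size $Nnn't\ge NB/2$.

Its degrees are constant on $[m]$ and constant on $Z$. On average, a member has $h+w/n=pm$ points in $[m]$, and hence $pn'$ points in $Z$. So every degree equals $p|\mathcal F|$. The bound now follows from (10). ∎

### The lower bound in Theorem 1

Passing to a subsequence, assume that $k/\sqrt n$ tends to a finite limit greater than $1$ or to infinity.

Suppose first that $k/\sqrt n\to c<\infty$. With $\Lambda=\sqrt n\log\sqrt n$, we have $\log\binom nk=(c+o(1))\Lambda$. Proposition 7 gives
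$$\log\frac{\binom nk}{R(n,k)}\le\big(c-\sqrt{c^2-1}+o(1)\big)\Lambda=(1+o(1))\big(k-\sqrt{k^2-n}\big)L.$$

Now suppose that $k/\sqrt n\to\infty$, so that $k-\sqrt{k^2-n}\sim1/(2p)$. Fix $c>1$, and put $m=\lfloor c^2/p^2\rfloor$ and $h=\lfloor pm\rfloor$. Then $m\to\infty$, $m=o(n)$ and $h\sim c\sqrt m\sim c^2/p$.

Proposition 7, applied to $(m,h)$, gives families with $\log N\ge(c\sqrt{c^2-1}-o(1))L/p$. By Lemma 11,
$$\log\frac{\binom nk}{R(n,k)}\le\big(c^2-c\sqrt{c^2-1}+o(1)\big)\frac Lp.$$
As $c\to\infty$, the quantity $c^2-c\sqrt{c^2-1}$ tends to $1/2$. This completes the proof of Theorem 1. ∎

### The lower bound in Theorem 3

Define $\theta$ and $\kappa$ as in Section 3.4. It suffices to construct an $\alpha$-irregular intersecting family with $D(\mathcal F)\le(\kappa+o(1))L/\rho$.

If $\alpha\to1$, then $\rho\sim p$, $\kappa=1/2$ and $k^2/n\to\infty$, so Theorem 1 provides such a family. Otherwise we may assume that $\alpha\ge\alpha_0$ for a constant $\alpha_0>1$.

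Fix $1<\lambda<\alpha_0$ and $c>1$, and put
$$m=\lfloor c^2\lambda^2/\rho^2\rfloor,\qquad h=\lfloor\rho m/\lambda\rfloor.$$
Then $m\to\infty$ and $h\sim c\sqrt m\sim c^2\lambda/\rho$. Since $\rho^2n\ge\rho k\to\infty$, we have $m=o(n)$ and $h=o(k)$.

Take $\mathcal H_0\subset\binom{[m]}h$ from Proposition 7, and let
$$\mathcal F=\mathcal H_0+\binom{[n]\setminus[m]}{k-h}.$$
This family is intersecting. Its degrees, divided by $|\mathcal F|$, are $h/m\sim\alpha p/\lambda$ on $[m]$ and $(k-h)/(n-m)\sim p$ elsewhere. Their ratio eventually lies in $[1,\alpha]$, so $\mathcal F$ is $\alpha$-irregular.

By (10), and since $pm=O(1/\rho)$,
$$D(\mathcal F)\le h\log(2/p)+3pm-\log|\mathcal H_0|\le\lambda\big(c^2-\theta c\sqrt{c^2-1}+o(1)\big)\frac L\rho.$$
With $t=\sqrt{1-1/c^2}$, we have $c^2-\theta c\sqrt{c^2-1}=(1-\theta t)/(1-t^2)$. By (5), the infimum of this over $c>1$ is $\kappa$. Letting $\lambda\downarrow1$ completes the proof. ∎

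### Proof of Corollary 4

By Theorem 1, there is $K=K(\varepsilon)\ge2$ such that the statement holds when $n\ge Kk$. It remains to treat $1/K\le p\le1/2$. The Erdős–Ko–Rado theorem gives $R(n,k)\le\frac12\binom nk$, so we need only show that $R(n,k)=\Omega_K\big(\binom nk\big)$.

Fix a prime $m$ so large that $d=\lceil\sqrt m\rceil$ satisfies $2d\le m/K$. The set
$$X=\{0,1,\dots,d-1\}\cup\{d,2d,\dots,d^2\}\subset\mathbb Z_m$$
satisfies $X-X=\mathbb Z_m$, so any two of its translates meet.

With $h=\lfloor pm\rfloor$, we have $|X|\le h<m-1$. Extend $X$ to sets of sizes $h$ and $h+1$, and let $\mathcal H_0$ and $\mathcal H_1$ be their families of translates. Both are regular, both have size $m$ because $m$ is prime, and their union is intersecting. Lemma 11 gives the required bound for all large $n$. ∎

## References

- **[ALWZ]** R. Alweiss, S. Lovett, K. Wu, J. Zhang, Improved bounds for the sunflower lemma, *Ann. of Math.* 194 (2021).
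- **[AS]** N. Alon, J. Spencer, *The Probabilistic Method*, 3rd ed., Wiley, 2008.
- **[EKN]** D. Ellis, G. Kalai, B. Narayanan, On symmetric intersecting families, arXiv:1702.02607.
- **[FF]** P. Frankl, Z. Füredi, Finite projective spaces and intersecting hypergraphs, *Combinatorica* 6 (1986), 335–354.
- **[FKNP]** K. Frankston, J. Kahn, B. Narayanan, J. Park, Thresholds versus fractional expectation-thresholds, *Ann. of Math.* 194 (2021).
- **[FOT]** P. Frankl, K. Ota, N. Tokushige, Covers in uniform intersecting families and a counterexample to a conjecture of Lovász, *J. Combin. Theory Ser. A* 74 (1996).
- **[FW]** P. Frankl, J. Wang, Improved bounds concerning the maximum degree of intersecting hypergraphs, arXiv:2210.11172.
- **[IK]** F. Ihringer, A. Kupavskii, Regular intersecting families, arXiv:1709.10462.
- **[Ka]** G. O. H. Katona, Intersection theorems for systems of finite sets, *Acta Math. Acad. Sci. Hungar.* 15 (1964), 329–337.
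- **[KLM]** N. Keller, N. Lifshitz, O. Marcus, Sharp hypercontractivity for global functions, arXiv:2307.01356.
- **[KZ]** A. Kupavskii, D. Zakharov, Spread approximations for forbidden intersections problems, arXiv:2203.13379.
- **[W]** R. M. Wilson, Cyclotomy and difference families in elementary abelian groups, *J. Number Theory* 4 (1972), 17–47.
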